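# Proof of Trion Binding and Algebraic Trion Coherence in a Strongly Interacting Bose-Fermi Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that composite trions, each made of two fermions and one boson, form in the extended Bose-Fermi Hubbard chain at strong coupling. Throughout the trion band and for every chain length, the ground state has exactly two fermions per boson. Changing this ratio costs at least half the boson hopping amplitude. The boson, fermion, fermion-pair and boson-fermion correlations decay exponentially at all distances. For large onsite attraction and any trion density $0<\rho<1/5$, we also prove that the trion correlation of the infinite chain decays algebraically, with exponent $\alpha=1/[2(1-4\rho)^2]$. This law holds on average and up to logarithms, over distances that grow as a power of the coupling. The earlier evidence for this phase came from finite-chain simulations and bosonization.

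## I. Introduction

Bound states of three particles occur in nuclei, semiconductors and ultracold gases [1], and triatomic molecules can now be assembled from ultracold atoms [2]. At finite density, such a composite may stay intact and become coherent while its constituents do not. This is hard to establish, because the composites remain mobile and there is no overall energy gap to control a perturbation series.

In one dimension, liquids of composites have been studied by bosonization and by the density matrix renormalization group (DMRG) [3,4]. Song, Lou and Chen [5] found a liquid of bosonic trions in two Bose-Fermi chains, a pair-hopping model and an extended Hubbard model. Their evidence was a negative binding energy, exponentially decaying constituent correlations and a power-law fit of the trion correlation, on at most 160 sites. Yue, Song, Lou and Chen [6] then described the pair-hopping case by bosonization. To our knowledge, the phase has not been proved to exist in either model.

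In this paper, we treat the extended Hubbard model of Ref. [5] rigorously. Theorem 1 gives the constituent gaps and exponential decay at finite couplings, uniformly in system size and trion density. Theorem 2 gives the binding energy and replaces the fitted trion exponent by a closed formula in the density. Both are strong-coupling results, and Sec. IV states their limits.

Several tools come from earlier work. Space-time contours are standard in quantum Pirogov-Sinai theory [7]. Following a charged defect through imaginary time has been used to prove Mott gaps [8,9]. The additional difficulty here is that the interactions alone do not assign one boson to each pair: the binding is kinetic and of the same order as the perturbation. We also use a Schrieffer-Wolff rotation [10] and the mapping of lattice rods to point particles [11,12]. The rod exponent was obtained in Ref. [12] from conformal finite-size scaling. Since that argument is not a proof, we derive the decay from the wave function.

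## II. Bound trions in the extended Bose-Fermi Hubbard model

On an open chain of $L$ sites, the Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_x\big(t_fc^\dagger_xc_{x+1}+t_bb^\dagger_xb_{x+1}+\mathrm{H.c.}\big)-u\sum_xn^b_xn^f_x+v\sum_xn^b_xk_x\\
&+\frac{U_{bb}}2\sum_xn^b_x(n^b_x-1)-V\sum_xn^f_xn^f_{x+1}+W\sum_xn^f_xn^f_{x+2},
\end{aligned}\tag{1}
$$

where $k_x=n^f_{x-1}+n^f_{x+1}$. In the notation of Ref. [5], $u=-U_{bf}$, $v=V_{bf}/2$, $V=-V_{f1}$ and $W=V_{f2}$. As there, the boson occupation has a fixed cutoff $n^{cut}_b\ge1$. We write $t=t_b>0$, keep $t_f/t_b>0$ fixed, and assume

$$
v\ge0,\qquad \gamma=\min\{u-v,\ V/2-v,\ W-V/2,\ U_{bb}-v\}>0. \tag{2}
$$

We take $\gamma$ as the unit of energy. The interactions used in Ref. [5], $V=W=5$, $U_{bb}=8$ and $V_{bf}=-U_{bf}$, satisfy (2) for $-5<U_{bf}<0$.

### A. Trion formation from boson motion

We let both particle numbers vary and study

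$$
K=H+\tfrac12(V+t)N_f+(u-v-\mu)N_b .\tag{3}
$$

Let $E(N_f,N_b)$ be its lowest eigenvalue at given particle numbers, and let $E_0$ be the minimum over all numbers. A *ground state* is an eigenvector with energy $E_0$ and definite particle numbers.

The diagonal part of $K$ is $K_{cl}+\frac12tN_f-\mu N_b$, where $K_{cl}=\sum_x\kappa_x$ and

$$
\kappa_x=\tfrac V2n^f_x(1-k_x)+Wn^f_{x-1}n^f_{x+1}+n^b_x\big[u(1-n^f_x)+v(k_x-1)\big]+\tfrac{U_{bb}}2n^b_x(n^b_x-1).\tag{4}
$$

This term vanishes in two cases:

- Site $x$ is empty and $k_x\le1$.
- Site $x$ holds a fermion and at most one boson, and $k_x=1$.

In every other case, (2) gives $\kappa_x\ge1$.

An *isolated pair* at $x$ consists of fermions on $x,x+1$, with none on $x-2,x-1,x+2,x+3$. A *trion* is an isolated pair carrying exactly one boson. The zero-energy configurations of $K_{cl}$ consist of isolated pairs with zero, one or two bosons, so the interactions alone do not select trions.

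Boson motion lifts this degeneracy. A single boson gains energy $t$ in the bonding orbital of the pair. To first order in $t$, and at $\mu=0$, a bonding trion therefore has energy zero, while a pair with zero or two bosons has energy $t$.

### B. Gaps and correlations of the constituents

The relevant conserved charge is $Q=N_f-2N_b$. The operators $b_x$, $c_x$, $b_xc_x$ and $c_{x+1}c_x$ change it, while the trion operator $b_xc_{x+1}c_x$ does not.

**Theorem 1.** *Assume (2). There is $t_0>0$, depending only on $t_f/t_b$ and $n^{cut}_b$, such that the following hold for $t\le t_0$, $|\mu|\le t/10$ and every $L$.*

*(a) $E(N_f,N_b)\ge E_0+t/2$ whenever $N_f\ne2N_b$.*

*(b) Let $O_x$ be the translates of a local product of creation and annihilation operators that changes $Q$. In every ground state,*

$$
|\langle O_x^\dagger O_y\rangle|\le C_O\,e^{-|x-y|},\tag{5}
$$

*with $C_O$ independent of $L$.*

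The ratio $2:1$ is thus a conclusion of the theorem. Part (a) also shows that the addition and removal energies of a boson, a fermion, a pair or a composite fermion sum to at least $t$. The allowed range of $\mu$ contains the whole trion band, whose width is $O(t^2)$. The proof, in Appendix A, assumes no gap at $Q=0$.

## III. Coherence of the trions

### A. Effective trion chain

A trion moves when its two fermions hop in turn while the boson stays in place. Define

$$
D_1=V+W-v,\qquad D_2=V+W+u+v,
$$

$$
J=\frac{t_f^2}{2D_2},\qquad 
\Delta=\frac{WD_2}{D_1(D_1+W)}+\frac W{D_2+W},\qquad 
\epsilon_T=-\frac{t_f^2}{D_1}-\frac{t_f^2}{D_2}-\frac{t_b^2}u .\tag{6}
$$

Let $T_x$ remove a bonding trion at $x$, and let $m_x=T_x^\dagger T_x$. On the space of bonding trions, whose positions differ by at least four sites, set

$$
H_{\rm eff}=-J\sum_x(T^\dagger_{x+1}T_x+\mathrm{H.c.})+2J\Delta\sum_xm_xm_{x+4}+(\epsilon_T-\mu)\sum_xm_x .\tag{7}
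$$

**Proposition.** *Let $t$ be small and $\mu=O(t^2)$. For each ground state of $K$ there is a mixed state $\omega$ of bonding trions with two properties.*

*(i) Its energy in $H_{\rm eff}$ exceeds the minimum by at most $Ct^{5/2}L+Ct^2$.*

*(ii) For a number-conserving operator $O$ on $\ell$ consecutive sites, the position-averaged expectations in the two states differ by at most $C\|O\|\sqrt{\ell t}$.*

*The constants do not depend on $L$ or $u$.*

Equation (7) is the constrained XXZ chain solved by Alcaraz and Bariev [12], with the opposite sign convention for $\Delta$. Since $\Delta>0$, the trions repel. For large $u$, $\Delta$ grows in proportion to $u$, and the trions become rods of length five with no further interaction.

### B. Trion correlation function and binding energy

We consider the position-averaged correlation

$$
G(r)=\frac1L\sum_x\big\langle B^\dagger_{x+r}B_x\big\rangle,\qquad B_x=b_xc_{x+1}c_x .\tag{8}
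$$

Up to an overall sign, this is the average of $G_{ffb}$ of Ref. [5]. For a target density $0<\rho<1/5$, put

$$
\bar n=\frac\rho{1-4\rho},\quad k_F=\pi\bar n,\quad e_*=-\frac2\pi(\sin k_F-k_F\cos k_F),\quad \nu=-2\cos k_F-4e_* .\tag{9}
$$

**Theorem 2.** *Fix $\rho$ and all couplings except $u$ and $t$. Set $\mu=\epsilon_T+J\nu$ and*

$$
\eta=u\sqrt t+u^{-1/2},\qquad \alpha=\frac1{2(1-4\rho)^2}.\tag{10}
$$

*There are constants $\eta_0,R_0,C$, independent of $u$ and $t$, such that the following hold for $\eta\le\eta_0$ and all sufficiently large $L$. Theorem 1 applies, and every ground state, with $N$ bosons, satisfies:*

*(a) $|N/L-\rho|\le C\eta^{1/4}$.*

*(b) For $R_0\le R\le\eta^{-1/(4\alpha+12)}$,*

$$
\frac{R^{-\alpha}}{(\ln R)^{C}}\le\frac1R\sum_{R\le r<2R}G(r)\le R^{-\alpha}(\ln R)^C .\tag{11}
$$

*(c) The trion binding energy of Ref. [5] obeys*

$$
E(2N,N)+E(2N-2,N-1)-E(2N,N-1)-E(2N-2,N)\le-t+Ct^{3/2}.\tag{12}
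$$

The Proposition and Theorem 2 are proved in Appendices B and C. The thermodynamic limit is taken first, at finite couplings. For $u=t^{-1/3}$, for example, $\eta=2t^{1/6}$, so the range in (b) grows as a power of $1/t$.

The exponent rises from $1/2$ in the dilute limit. It reaches $1$ at $\rho=(2-\sqrt2)/8$ and $2$ at $\rho=1/8$. The criterion $\alpha<2$ used in Ref. [5] for quasi-long-range order thus selects $\rho<1/8$, although the trions stay bound at higher densities.

At the density $\rho=1/10$ simulated there, $\alpha=25/18\approx1.39$, compared with a fitted value of $1.48$. The comparison is only indicative, since the simulated couplings lie outside our regime.

## IV. Discussions

Two energy scales govern the phase. Boson motion inside a pair binds the trion at order $t$, while virtual fermion motion transports it at order $t^2$. Their separation lets the constituents stay gapped while the trions become coherent. Only two-body density interactions are needed, and equal boson and fermion hopping is allowed.

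The results have three limits.

1. The constants $t_0$ and $\eta_0$ are very small and do not reach the simulated hopping amplitudes.
2. The exponential bounds hold at all distances, but the power law is proved only in the range stated in Theorem 2. The conformal analysis of Ref. [12], applied to (7), predicts central charge $c=1$ and a power law at all distances. We do not prove this prediction.
3. The pair-hopping model of Ref. [5] is not covered.

In conclusion, the three signatures reported in Ref. [5] now have rigorous counterparts in the thermodynamic limit of the extended Hubbard model: negative binding energy, exponential decay of constituent correlations, and algebraic trion coherence. The proof also identifies the binding mechanism and the density dependence of the exponent.

## Appendix A: Proof of Theorem 1

After a Jordan-Wigner transformation, all off-diagonal elements of $K$ in the occupation basis are nonpositive. Each sector therefore has a unique, positive lowest eigenvector. In this appendix $C$ is independent of $L$, $t$ and the interactions.

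### 1. Defects and hops

Call site $y$ *hard* if $\kappa_y>0$. Call it *soft* if an isolated pair at $y$ has boson occupations $(0,0)$ or $(1,1)$. Let $h_y$ and $s_y$ be the corresponding indicators, and let $d_y=\max(h_y,s_y)$.

Every occupied site outside a trion lies within distance 2 of a site with $d_y=1$. Indeed, if neither it nor its fermion neighbor is hard, the two form a pair. That pair is either soft or adjacent to a hard site with $k=2$.

Assign the charge $n^f-2n^b$ of each such site to the nearest site with $d_y=1$, breaking ties to the left. This gives charges $q_y$ with $\sum_yq_y=Q$, and $q_y\neq0$ implies $d_y=1$. Both $d_y$ and $q_y$ depend only on sites within distance 7 of $y$. A bond is *near* $y$ if it touches one of these sites.

A hop of the boson within a trion is *internal*. It changes no $h_y$, $s_y$ or $q_y$. All other hops are *external*. Write the hopping term as $-I-\sum_xX_x$, where $I$ contains the internal hops and $X_x$ the external hops on the bond $(x,x+1)$.

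A hop on this bond changes only $\kappa_{x-1},\dots,\kappa_{x+2}$. Let $P_x$ project onto configurations in which all four vanish. Starting from such a configuration:

- A fermion hop leaves a fermion-free site between two fermions.
- An external boson hop ends on a fermion-free site or creates a double boson occupancy.

Hence $P_xX_xP_x=0$. Since $\|X_x\|\le Ct$, the Cauchy-Schwarz inequality gives

$$
\pm X_x\le Ct^{1/2}(1-P_x)+Ct^{3/2},\qquad 1-P_x\le h_{x-1}+\dots+h_{x+2}.\tag{A1}
$$

### 2. Energy inequalities

**Lemma 1.** *Let $\mathsf D$ be diagonal, let $\mathsf A$ be a symmetric matrix of nonnegative hopping amplitudes, and let $e$ be the lowest eigenvalue of $\mathsf D-\mathsf A$. Let $\mathsf A'$ be a symmetric subset of these hops. Suppose that a map $\pi$ of configurations sends the $\mathsf A'$-hops from each $\sigma$ injectively to $\mathsf A$-hops from $\pi\sigma$, preserving amplitudes. Then*

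$$
\mathsf D-\mathsf A'\ge e+\mathsf D-\mathsf D\circ\pi .
$$

*Proof.* Let $\Omega>0$ be the sum of the Perron-Frobenius vectors of all irreducible blocks, so that $(\mathsf D-\mathsf A)\Omega\ge e\Omega$ entrywise. For $\Phi=\Omega\circ\pi$,

$$
[(\mathsf D-\mathsf A')\Phi](\sigma)\ge[\mathsf D(\sigma)-\mathsf D(\pi\sigma)+e]\,\Phi(\sigma).
$$

Now use Barta's inequality: a symmetric matrix $\mathsf M$ with nonpositive off-diagonal entries satisfies $\mathsf M\ge\mathrm{diag}(\mathsf M\Phi/\Phi)$ for every $\Phi>0$. ∎

*Hard sites.* Let $\pi_y$ empty the sites $y-1,y,y+1$. It also empties $y\pm2$ if that site then holds a fermion with no neighboring fermion. By (4), this sets $\kappa_y$ to zero and increases no other $\kappa_z$. The map reads only the sites in $[y-3,y+3]$.

Take a set $S$ of sites at mutual distances at least 8. Apply Lemma 1 with $\pi=\prod_{y\in S}\pi_y$, keeping the hops that do not touch these windows. The omitted hops, and the change in $\frac12tN_f-\mu N_b$, are bounded by $Ct|S|$. Thus $K-E_0\ge\sum_{y\in S}h_y-Ct|S|$.

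Splitting an arbitrary set $S$ into residue classes modulo 8 gives

$$
\sum_{y\in S}h_y\le8(K-E_0)+Ct|S| .\tag{A2}
$$

Let $X(S)$ be the sum of $X_x$ over the bonds near at least one site of $S$. Equations (A1) and (A2) give

$$
\pm X(S)\le Ct^{1/2}(K-E_0)+Ct^{3/2}|S| .\tag{A3}
$$

*Soft sites.* The operator $K+X(S)$ has no external hops near $S$. By (A3), its lowest eigenvalue is at least $E_0-Ct^{3/2}|S|$ for small $t$.

Apply Lemma 1 to this operator, keeping all its hops. Let $\pi$ delete every soft pair at a site of $S$, together with its bosons. All remaining hops commute with this deletion. Each deletion lowers the diagonal energy by at least $t-2|\mu|\ge0.8\,t$. Using (A3) once more,

$$
0.8\,t\sum_{y\in S}s_y\le(1+Ct^{1/2})(K-E_0)+Ct^{3/2}|S| .\tag{A4}
$$

Now add $7/8$ times (A4), $0.7\,t$ times (A2), and $t^{-1/4}$ times (A3) for a second set $S'$. For small $t$, the total coefficient of $K-E_0$ is below one. Hence, for all $S$ and $S'$,

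$$
K-0.7\,t\sum_{y\in S}d_y-t^{-1/4}X(S')\ge E_0-Ct^{5/4}(|S|+|S'|).\tag{A5}
$$

### 3. Space-time contours

Expand $e^{-\beta K}$ in hops, between nonnegative unit vectors. Every history has nonnegative weight. Divide time into slices of length $\tau=20/t$. A *block* is one site during one slice, and two blocks are adjacent if they share an edge.

A block at $y$ is *stuck* if $d_y=1$ throughout the slice. It is *active* if an external hop occurs near $y$ during the slice. It is *bad* if it is stuck or active. If $d_y=1$ at any time in the slice, the block is bad.

For small $t$, the histories in which $n$ prescribed blocks are bad have total weight at most

$$
e^{-13n}e^{-\beta E_0}.\tag{A6}
$$

To prove this, choose one of the $2^n$ ways to label the blocks as stuck or active. In each slice, replace $K$ by the left side of (A5), with $S$ and $S'$ given by the labels. All weights remain nonnegative.

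A history of the chosen type gains a factor $e^{14}$ per stuck block. Each external hop near $S'$ gains at least $t^{-1/4}$ and is near at most 16 sites. The history therefore gains at least $t^{-1/64}\ge e^{14}$ per active block.

By (A5), the modified evolution has norm at most $\exp(-\beta E_0+20Ct^{1/4}n)$. Summing over the labels proves (A6). A bounded operator with nonnegative entries may be inserted between two slices, at the cost of its norm.

Next, the sum of $q_y$ over a connected cluster of bad blocks is constant in time. An external hop changes $q_y$ only in a connected row of active blocks, and it preserves their total. At a slice boundary, a site with $q_y\ne0$ is bad in both slices.

*Part (a).* Take the lowest eigenvector of a sector with $Q\ne0$. In every history, some cluster has nonzero charge and therefore runs from the first slice to the last. It contains a self-avoiding path of $n=\beta/\tau$ bad blocks that starts in the first slice. There are at most $L4^n$ such paths, so

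$$
e^{-\beta E(N_f,N_b)}\le L\,(4e^{-13})^{\beta/\tau}e^{-\beta E_0}.
$$

Since $4e^{-13}<e^{-10}$, letting $\beta\to\infty$ gives $E(N_f,N_b)-E_0\ge10/\tau=t/2$.

*Part (b).* We may assume that $|x-y|$ exceeds a fixed constant. Write

$$
\langle O_x^\dagger O_y\rangle=e^{2\beta E_0}\langle e^{-\beta K}O_x^\dagger O_ye^{-\beta K}\rangle,
$$

and replace the entries of $O_x^\dagger O_y$ by their absolute values. This also removes any Jordan-Wigner signs.

The insertion at $x$ changes the charge of the clusters that meet a bounded neighborhood of $x$ at time zero. One of these clusters must therefore reach the insertion at $y$ or an end of the time interval. It contains a path of at least $\min(|x-y|,\beta/\tau)-C$ bad blocks, starting in that neighborhood. Summing (A6) over such paths and letting $\beta\to\infty$ proves (5). ∎

## Appendix B: From the mixture to hard rods

### 1. Local rotation

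Split the external hops into

$$
X_{od}=\sum_x\big[(1-P_x)X_xP_x+\mathrm{H.c.}\big],\qquad X_d=\sum_x(1-P_x)X_x(1-P_x).
$$

Every hop in $X_{od}$ changes $K_{cl}$ by at least 1 in absolute value. Define an antisymmetric matrix $\Theta$, supported on these hops, by

$$
\Theta_{\sigma'\sigma}=\frac{(X_{od})_{\sigma'\sigma}}{K_{cl}(\sigma)-K_{cl}(\sigma')}.
$$

It is a sum of finite-range terms of norm at most $Ct$, and $[\Theta,K_{cl}]=X_{od}$.

Put $K_1=\frac12tN_f-I-X_d$ and $K_2=[\Theta,K_1]-\frac12[\Theta,X_{od}]$. Taylor's theorem gives

$$
e^\Theta Ke^{-\Theta}=K_{cl}+K_1+K_2-\mu N_b+O(t^3L)\tag{B1}
$$

in operator norm. The constants do not depend on $u$, because $K_{cl}$ enters the commutators only through $X_{od}$.

Let $\mathcal N$ count hard sites, soft sites and antibonding trions. Since $\pm X_d\le Ct\sum_yh_y$, for small $t$ we have

$$
K_{cl}+K_1\ge t\,\mathcal N .
$$

The operator $K_{cl}+K_1$ vanishes on the space of bonding trions, whose projector we call $P$.

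Let $\Omega$ be a ground state and $\tilde\Omega=e^\Theta\Omega$. Comparison with trial states in the range of $P$ yields

$$
\langle\mathcal N\rangle_{\tilde\Omega}\le CtL,\qquad
\langle K_2-\mu N_b\rangle_{\tilde\Omega}\le\min P(K_2-\mu N_b)P+Ct^3L ,\tag{B2}
$$

where the minimum is taken on that range. The rotation changes an operator on $\ell$ sites by at most $C\ell t\|O\|$.

### 2. Removal of defects

Choose an orthonormal basis $|\xi,\delta\rangle$. Here $\xi$ lists the bonding trions, and $\delta$ specifies all other particles, including antibonding trions. The operators $\sum_\xi|\xi\rangle\langle\xi,\delta|$ are the Kraus operators of a channel that deletes $\delta$. Let $\omega$ be the image of $\tilde\Omega$.

Take $O$ supported on an interval, and let $\Pi$ project onto states in which $\delta$ has no particle within distance 5 of it. On the range of $\Pi$,

$$
\langle\xi',\delta'|O|\xi,\delta\rangle=\mathbf 1_{\delta=\delta'}\langle\xi'|O|\xi\rangle .
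$$

Therefore

$$
|\langle O\rangle_{\tilde\Omega}-\langle O\rangle_\omega|\le C\|O\|\,\langle1-\Pi\rangle_{\tilde\Omega}^{1/2}.\tag{B3}
$$

Every particle of $\delta$ lies within distance 2 of a defect counted by $\mathcal N$. Averaging (B3) over positions and using (B2) proves part (ii) of the Proposition.

Applying the same estimate to the local terms of $K_2-\mu N_b$ proves part (i), once we identify the compression of this operator with (7).

### 3. Second-order processes

Because $K_1P=0$, we have $PK_2P=-PX_{od}K_{cl}^{-1}X_{od}P$. The boson occupies either site of a trion with probability $1/2$. There are three kinds of virtual hop.

- The fermion without the boson hops outward, at cost $D_1$.
- The fermion sharing the boson's site hops outward, at cost $D_2$.
- The boson hops outward, at cost $u$.

Reversing these hops gives $\epsilon_T$.

In the second case, the other fermion can instead move onto the boson's site. This translates the trion, with amplitude $-t_f^2/(2D_2)=-J$. No other second hop returns to the range of $P$.

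If two trions are four sites apart, the costs for their two facing fermions each rise by $W$. The resulting interaction is

$$
t_f^2\Big[\frac1{D_1}+\frac1{D_2}-\frac1{D_1+W}-\frac1{D_2+W}\Big]=2J\Delta .
$$

This gives (7), up to $O(t^2)$ at the chain ends, and completes the proof of the Proposition. ∎

### 4. The Fermi sea of rods

Now adopt the hypotheses of Theorem 2. Then $J\ge ct^2/u$ and $\Delta\ge cu$ for some $c>0$.

Consider first $N$ trions at positions $x_j$ that differ by at least five sites. The coordinates $z_j=x_j-4(j-1)$ turn them into free fermions on $M=L+3-4N\ge L/5$ sites, with dispersion $\varepsilon(k)=-2\cos k$ in units of $J$.

Put $\varepsilon_F=\varepsilon(k_F)$, and let $\chi$ be the indicator of $|k|<k_F$. By (9),

$$
e_*=\int\chi\,(\varepsilon-\varepsilon_F)\frac{dk}{2\pi},\qquad 
\nu N+e_*L=\varepsilon_FN+e_*M+O(1).\tag{B4}
$$

The Fermi sea is thus a trial state for $H_{\rm eff}/J$ with energy $e_*L+o(L)$. By the Proposition, $\omega$ has energy at most $(e_*+Cu\sqrt t)L+o(L)$. All terms other than the repulsion are bounded by $CL$. Hence the density of contacts, meaning trions exactly four sites apart, is at most $C/u$.

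Delete all trions that are in contact. The argument for (B3) applies again, with distance 10 in place of 5. Averaged expectations on $\ell$ sites change by at most $C\|O\|\sqrt{\ell/u}$. Dropping the nonnegative repulsion, we obtain a state of rods of length five with energy at most $(e_*+C\eta)L+o(L)$.

In the coordinates $z_j$, average this state over positions and over $N$, with weight $M$. Let $\hat\omega$ be any limit point as $L\to\infty$, and let $n(k)\in[0,1]$ be its fermionic momentum distribution. By (B4),

$$
\int|\varepsilon-\varepsilon_F|\,|n-\chi|\,dk\le C\eta,\qquad\text{so}\qquad\int|n-\chi|\,dk\le C\sqrt\eta .\tag{B5}
$$

The second bound uses $|\varepsilon-\varepsilon_F|\ge c\,\big||k|-k_F\big|$. It follows that $\langle M\rangle/L=1-4\rho+O(\sqrt\eta)$. The two deletions remove $O((t+1/u)L)$ bosons on average, so part (a) of Theorem 2 follows.

We next compare $\hat\omega$ with the Fermi sea $\varphi$ on $\ell$ consecutive sites. The modes of these sites lie in the span of $\chi p$ and $(1-\chi)p$, where $p$ ranges over polynomials in $e^{ik}$ of degree below $\ell$.

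On a fixed arc, Videnskii's inequality [13] states that $\sup|p'|\le C\ell^2\sup|p|$. It implies $\sup|p|^2\le C\ell^2\int|p|^2$ on that arc. An orthonormal basis $f_j$ of either family of modes therefore obeys $\sum_j|f_j(k)|^2\le C\ell^2$.

By (B5), the probability that any of these modes has an occupation different from that in $\varphi$ is at most $C\ell^2\sqrt\eta$. For an operator on the $\ell$ sites, this gives

$$
|\hat\omega(O)-\varphi(O)|\le C\|O\|\,\ell\,\eta^{1/4}.\tag{B6}
$$

For $r\ge5$, $PB^\dagger_{x+r}B_xP=\frac12T^\dagger_{x+r}T_x$ on the trion space. In the coordinates $z_j$, moving a rod by $r$ sites changes an occupation pattern $1\sigma0^5$ into $0^5\sigma1$. If the word $\sigma$ has length $m$ and contains $|\sigma|$ particles, then $r=5+m+4|\sigma|$. Define

$$
O_{m,r}=\sum_{\substack{\sigma\in\{0,1\}^m\\5+m+4|\sigma|=r}}|0^5\sigma1\rangle\langle1\sigma0^5|,\qquad 
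g(r)=(1-4\rho)\sum_m\varphi(O_{m,r}).
$$

There are at most $r$ terms, each of norm at most one and supported on at most $r+1$ sites. Combining the estimates above,

$$
\limsup_{L\to\infty}\big|G(r)-\tfrac12g(r)\big|\le Cr^2\eta^{1/4}.\tag{B7}
$$

In the range of part (b), this error is at most $CR^{-\alpha-1}$. Part (b) then follows from Lemma 2 in Appendix C.

### 5. Binding energy

By part (a) and (B2), some $x$ has $\langle T_x^\dagger T_x\rangle_\Omega\ge\rho/2$. Here $T_x$ acts on the full space, deleting a trion at $x$ with amplitude $2^{-1/2}$ for either boson position. We use $T_x\Omega$ as a trial state. Its unnormalized energy above $E_0$ is $\langle T_x^\dagger[K,T_x]\rangle$.

The operator $T_x$ commutes with $\frac12tN_f-I$, and the deletion increases no $\kappa_y$. Only boundedly many $X_y$ fail to commute with $T_x$. Since $P_yX_yP_y=0$, each contributes at most $Ct\langle1-P_y\rangle^{1/2}$, which is at most $Ct^{3/2}$ by (A2). With $\mu=O(t^2)$, we obtain

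$$
E(2N-2,N-1)\le E_0+Ct^{3/2}.
$$

Theorem 1(a) bounds each of the two subtracted energies in (12) below by $E_0+t/2$. This proves part (c). ∎

## Appendix C: Correlation function of the rods

**Lemma 2.** *As $R\to\infty$, $\;R^{-1}\sum_{R\le r<2R}g(r)=R^{-\alpha}(\ln R)^{O(1)}$.*

We compare $g$ with the correlation of point particles. The state $\varphi$ is the limit of hard-core boson ground states on a ring of $M$ sites with $N/M\to\bar n$. Their normalized wave function is

$$
\psi(\mathcal X)\propto\prod_{\{x,y\}\subset\mathcal X}\lambda(x-y),\qquad\lambda(x)=|\sin(\pi x/M)| .
$$

We always take $M\to\infty$ at fixed large $m$.

### 1. Comparison with point particles

For a set $\mathcal X$ of $N-1$ sites avoiding $2$ and $m+3$, put

$$
p(\mathcal X)=\psi(\mathcal X\cup\{2\})\,\psi(\mathcal X\cup\{m+3\}).
$$

The total mass $\Gamma_m$ of $p$ is the hard-core boson correlation at distance $m+1$. It is a Toeplitz determinant [14] whose symbol has two jumps, with equal Fisher-Hartwig parameters of modulus $1/2$. Ehrhardt's theorem, stated as Theorem 1.1 of Ref. [15], gives $\Gamma_m\sim C_{\bar n}m^{-1/2}$ with $C_{\bar n}>0$; see also Ref. [16].

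Call $\mathcal X$ *admissible* if it also avoids $0,1,m+4,m+5$. Write $Z=\mathcal X\cap[3,m+2]$ and $Y=\mathcal X\setminus Z$. The patterns $1\sigma0^5$ and $0^5\sigma1$ on $[0,m+5]$ correspond to the sets

$$
Y\cup\{0\}\cup(Z-2)\qquad\text{and}\qquad Y\cup(Z+2)\cup\{m+5\}.
$$

The product of their amplitudes is $p(\mathcal X)F(\mathcal X)$. With $a=(m+5)/2$, the identity $\sin(x+y)\sin(x-y)=\sin^2x-\sin^2y$ gives

$$
F=\prod_{y\in Y}\frac{\lambda(y-a)^2-\lambda(a)^2}{\lambda(y-a)^2-\lambda(a-2)^2}
\prod_{y\in Y,\,z\in Z}\Big[1-\frac{\lambda(2)^2}{\lambda(y-z)^2}\Big].
$$

Every factor lies in $(0,1)$.

Let $j(y)$ be the distance of $y$ from $[0,m+5]$. A site with $j(y)>m$ contributes at most $Cm/j(y)^2$ to $-\ln F$, so all such sites together contribute $O(1)$. Expanding the remaining factors,

$$
-\ln F=\sum_{y\in Y,\ j(y)\le m}\Big[\frac2{j(y)}+\sum_{z\in Z}\frac4{(y-z)^2}\Big]+O(1).\tag{C1}
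$$

### 2. Typical configurations

Call $\mathcal X$ *regular* if every interval $A\subset[-m,2m+5]$ satisfies

$$
\big||\mathcal X\cap A|-\bar n|A|\big|\le\sqrt{|A|}\,\ln m .
$$

Under the determinantal measure $\psi^2$, the number of particles in $A$ is a sum of $|A|$ independent Bernoulli variables [17]. By the Hoeffding and Cauchy-Schwarz inequalities, irregular sets have $p$-mass at most $Cm^2e^{-c(\ln m)^2}$. Since $F\le1$, they are negligible compared with every power of $m$.

For a regular set, let $\zeta_1,\dots,\zeta_m$ be the occupations minus $\bar n$ along any run of consecutive sites in $[-m,2m+5]$. Their partial sums up to $i$ are bounded by $\min(i,\sqrt i\ln m)$. Summation by parts gives

$$
\sum_i\frac{\zeta_i}i=O(\ln\ln m),\qquad
\Big|\sum_i\frac{\zeta_i}{(i+j)^2}\Big|\le C\min\big(j^{-1},\,j^{-3/2}\ln m\big)
$$

for $1\le j\le m+2$. The last bound sums over $j$ to $O(\ln\ln m)$.

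We may therefore replace the occupations in (C1) by $\bar n$, first for $Y$ and then for $Z$. Each side of the window contributes $(2\bar n+4\bar n^2)\ln m$, so

$$
F=m^{-4\bar n-8\bar n^2}(\ln m)^{O(1)}\tag{C2}
$$

uniformly on regular admissible sets.

### 3. Weight of admissible configurations

Let $w(x)=\lambda(x-2)\lambda(x-m-3)$. By the Cauchy-Binet formula, $\Gamma_m$ is proportional to the determinant of the form $\sum_xw(x)|f(x)|^2$ on the span of $N-1$ consecutive Fourier modes. The mass of the admissible sets is the same determinant with the four sites $0,1,m+4,m+5$ omitted.

Let $\mathcal H=\{0,1,2,m+3,m+4,m+5\}$. Up to phases, the projector onto these Fourier modes converges to the sine kernel at density $\bar n$. Its restriction to three consecutive sites has norm below one, because a nonzero polynomial cannot vanish on the unoccupied arc. Its entries between the two triples of $\mathcal H$ are $O(1/m)$. Hence

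$$
\sum_{x\in\mathcal H}|f(x)|^2\le C\sum_{x\notin\mathcal H}|f(x)|^2 ,
$$

with $C$ independent of large $m$.

Moreover, $w\le C\lambda(1)\lambda(m+1)$ on $\mathcal H$, while $w\ge c\,\lambda(1)\lambda(m+1)$ outside $\mathcal H$. The omitted form is therefore bounded by a constant times the retained form. It has rank at most four, so the two determinants differ by a bounded factor. The admissible sets thus have mass at least $c\,\Gamma_m$.

### 4. Summation

By (C2), the regular admissible sets at given $m$ contribute $m^{-\alpha}(\ln m)^{O(1)}$ to $\sum_rg(r)$, since

$$
\tfrac12+4\bar n+8\bar n^2=\tfrac12(1+4\bar n)^2=\alpha .
$$

These sets have $r=5+m+4|Z|=(1+4\bar n+o(1))\,m$. The range $R\le r<2R$ receives contributions only from $R/5-1\le m\le2R$. It receives the full regular contribution from at least $cR$ values of $m$. Summing over $m$ proves Lemma 2 and completes the proof of Theorem 2. ∎
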